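\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Sp}{{\mathbf S}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Strichartz inequalities and zeros of the potential]
{Strichartz inequalities and the zeros of homogeneous repulsive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\ge0$ be homogeneous of order $-\sigma$ on $\R^n$, with $n\ge2$ and
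$0\le\sigma<2$. We show that one zero of finite order, however degenerate,
rules out the global Strichartz estimates, and we determine all the real
analytic homogeneous potentials for which these estimates hold. Zeros are not
always an obstruction: if $n=2$, $0<\sigma<2$ and $2\le m<\infty$, a closed
subset of the circle is the zero set of a $C^m$ potential obeying the
estimates if and only if it is a finite union of arcs of positive length.
\end{abstract}

\maketitle

\section{Introduction}

The spreading of a free Schr\"odinger wave $u=e^{it\Delta}f$ on $\R^n$ is
measured by the Strichartz estimates
\begin{equation}\label{str}
\|u\|_{L^p(\R;L^q(\R^n))}\le C\|f\|_{L^2(\R^n)},
\end{equation}
which hold (see \cite{KT}) when
\begin{equation}\label{adm}
\frac2p+\frac nq=\frac n2,\qquad 2\le p<\infty,\qquad (n,p)\ne(2,2).
\end{equation}
We call these pairs admissible, leaving aside the trivial pair $(\infty,2)$.
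We ask when \eqref{str} remains true for the solution $u=e^{-itH}f$,
$H=-\Delta+V$, of
\begin{equation}\label{CP}
i\partial_tu+\Delta u-V(x)u=0,\qquad u(0,x)=f(x).
\end{equation}

If $V$ decays at least like $|x|^{-2}$, the answer is positive under suitable
spectral or positivity conditions \cite{RS}, \cite{BPST}. For slower decay,
repulsivity still gives local smoothing \cite{BRV}, but this no longer
decides the question. The model case, and the subject of this paper, is
\begin{equation}\label{hom}
V(x)=|x|^{-\sigma}a(x/|x|),\qquad 0\le\sigma<2,\quad
a\in C(\Sp^{n-1};\R),\quad n\ge2,
\end{equation}
with $H$ defined as a form sum.

Goldberg, Vega and Visciglia \cite{GVV} proved that \eqref{str} fails for
every admissible pair if $a\in C^3$, $\min a=0$, and the Hessian of $a$ is
nondegenerate at some minimum point. Their construction was adapted to
magnetic potentials in \cite{FG}; see \cite{D} for counterexamples caused by a
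local singularity. In the other direction, Mizutani \cite{M} proved
\eqref{str} for smooth, positive, repulsive symbols comparable to
$\langle x\rangle^{-\sigma}$, $0<\sigma<2$, and for $|x|^{-\sigma}$ when
$n\ge3$. Taira \cite{Ta} extended the last result to $n=2$.

These results suggest that \eqref{str} should fail whenever $a\ge0$ vanishes
somewhere but not everywhere. We prove this for all zeros of finite order, we
show that it is false in general, and in the plane we find exactly which zero
sets are compatible with \eqref{str}.

\begin{definition}
A point $\omega_0\in\Sp^{n-1}$ is a zero of order $k\ge1$ of a function if the
function is $C^k$ near $\omega_0$, its derivatives of orders $0,\dots,k-1$
vanish at $\omega_0$, and some derivative of order $k$ does not.
\end{definition}

Let $\CC(T)$ be the norm of $f\mapsto e^{-itH}f$ from $L^2$ to
$L^p((0,T);L^q)$. Our first result follows.

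\begin{thm}\label{main}
Let $V$ be as in \eqref{hom}, and suppose that $a\ge0$ has a zero of finite
order $k$. Then for every admissible pair and all large $T$,
$$\CC(T)\ge c\,T^{\frac{2-\sigma}{np(3k+2+2\sigma)}},\qquad c>0.$$
In particular the solutions of \eqref{CP} do not satisfy \eqref{str}.
\end{thm}

The theorem of \cite{GVV} is contained in the case $k=2$. Here the leading
Taylor polynomial may be degenerate and the zero need not be isolated. This
closes the gap between \cite{GVV} and \cite{M} in the analytic class.

\begin{cor}\label{analytic}
Let $V$ be as in \eqref{hom} with $a$ real analytic, of any sign, and fix an
admissible pair. If $\sigma=0$, then \eqref{str} holds if and only if $a$ is
constant. If $0<\sigma<2$, then \eqref{str} holds if and only if $a\equiv0$ or
$a>0$ everywhere.
\end{cor}

The finite order hypothesis cannot be weakened to $a\not\equiv0$, even within
the class $C^3$ of \cite{GVV}.

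\begin{thm}\label{positive}
Let $n=2$, $0<\sigma<2$, and let $k\ge10$ be an integer. Let
$s\in C^\infty(\Sp^1;\R)$ satisfy $|\partial_\theta s|=1$ near each of its
zeros, and put $a=s_+^k$, where $s_+=\max(s,0)$. Then the solutions of
\eqref{CP} satisfy \eqref{str} for every admissible pair.
\end{thm}

\begin{thm}\label{plane}
Let $n=2$, $0<\sigma<2$, $2\le m<\infty$, and fix an admissible pair. For a
closed set $Z\subset\Sp^1$ the following are equivalent:
\begin{enumerate}
\item $Z$ is the zero set of some nonnegative $a\in C^m(\Sp^1)$ for which
\eqref{str} holds;
\item $Z$ is a finite, possibly empty, union of closed arcs of positive length.
\end{enumerate}
The implication $(1)\Rightarrow(2)$ also holds for $\sigma=0$.
\end{thm}

\begin{remark}
Thus an isolated zero of a $C^2$ potential on the circle is always an
obstruction, however flat it is. If $s$ is as in Theorem \ref{positive} and
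has a zero, then \eqref{str} is true for $s_+^k$ and false for $|s|^k$.
\end{remark}

\begin{remark}
The sufficiency of $a>0$ in Corollary \ref{analytic} is essentially due to
\cite{M}, \cite{Ta}. We do not claim that the exponent in Theorem \ref{main} is
sharp. We also leave open the implication $(2)\Rightarrow(1)$ when $m=\infty$
or $\sigma=0$, and the description of the possible zero sets when $n\ge3$.
Some flat zeros in higher dimensions are covered by Remark \ref{flat}.
\end{remark}

\begin{notation}
We put $H_\La=-\Delta+\La V$ for $\La>0$. By scaling, if $\La=R^{2-\sigma}$,
the Strichartz constant of $H_\La$ on $(0,T)$ is $\CC(R^2T)$. The constants
implicit in $\ls$ and $\approx$ never depend on $\La$. Norms without subscript
are $L^2$ norms or $L^2$ operator norms, and $L^pL^q=L^p(\R;L^q(\R^n))$.
Except in the proof of Corollary \ref{analytic}, $a\ge0$.
\end{notation}

Section \ref{prelim} collects the general lemmas. Section \ref{neg} contains
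the counterexamples and uses only Lemma \ref{quasi}. In Section \ref{smooth} we
prove smoothing estimates near the boundary of the zero set, and in Section
\ref{pos} we deduce the positive results.

\section{Preliminary Computations}\label{prelim}

As in \cite{GVV}, the counterexamples are waves confined near a ray on which
$V$ vanishes. The explicit oscillator eigenfunctions used there are replaced by
a ground state on the sphere, about which very little has to be known.

\begin{lem}\label{quasi}
Let $0<h<1/2$, $\La=R^{2-\sigma}$, $K=-\Delta_{\Sp^{n-1}}+\La a$ and
$E\subset\Sp^{n-1}$. Then
\begin{equation}\label{lower}
\CC(R^2h^2)\gtrsim\big(h^{n-1}/|E|\big)^{\frac2{np}}
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] There are $v\ne0$ and a real $\mu=O(h^{-3})$ with
$\|(K-\mu)v\|\ls h^{-2}\|v\|$ and $\|v\|_{L^2(E)}\ge\frac12\|v\|$.
\item[(ii)] For some $\Phi\ge0$ with $|\nabla\Phi|\le h^{-3}$, the ground state
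$\phi>0$ of $K+\Phi$ has eigenvalue $\mu\ls h^{-3}$, and some real Lipschitz
$\chi\not\equiv0$, supported in a ball of radius $O(h)$, satisfies
$\|\phi\nabla\chi\|\ls h^{-1}\|\chi\phi\|$ and
$\|\chi\phi\|_{L^2(E)}\ge\frac34\|\chi\phi\|$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.}
(i) Let $\|v\|=1$ and $f=r^{-\frac{n-1}2}h^{-\frac12}\beta(\frac{r-1}h)v(\omega)$,
where $\beta\in C_c^\infty(-1,1)$ and $\|\beta\|=1$. Then
$\|H_\La^{1/2}f\|\ls h^{-3/2}$. After conjugation by $r^{(n-1)/2}$,
$$H_\La-K=-\partial_r^2+c_nr^{-2}-(r^{-2}-1)\Delta_{\Sp^{n-1}}+(r^{-\sigma}-1)\La a .$$
Hence $|\ip{(H_\La-\mu)f}g|\ls h^{-2}\|g\|+h^{-1/2}\|H_\La^{1/2}g\|$. Take
$g=e^{-it(H_\La-\mu)}f$. Conservation of energy gives
$|\partial_t\ip fg|\ls h^{-2}$, so $\|g-f\|\le1/4$ for $0\le t\le ch^2$. At
these times $g$ has $L^2$ norm at least $1/4$ on
$\{|r-1|<h,\ \omega\in E\}$. H\"older's inequality yields
$\|g\|_{L^q}\gtrsim(h|E|)^{-2/(np)}$, and \eqref{lower} follows.

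(ii) Put $P=K+\Phi-\mu\ge0$ and $g=\chi\phi$, normalized so that $\|g\|=1$.
Then $\ip{Pg}g=\|\phi\nabla\chi\|^2\ls h^{-2}$. Let $v=(1+\tau P)^{-1}g$ with
$\tau=ch^2$. For small $c$ we have $\|v-g\|\le\tau^{1/2}\|P^{1/2}g\|\le1/8$,
and $\|Pv\|\le1/\tau$. Let $\Phi_0$ be a value of $\Phi$ on the support of
$\chi$, and $\Psi=\Phi-\Phi_0$. Pairing $(1+\tau P)v=g$ with $\Psi^2v$ and
using $P\ge0$, we find
$$\|\Psi v\|^2\le\|\Psi g\|\|\Psi v\|+\tau\|v\nabla\Psi\|^2 .$$
So $\|\Psi v\|\ls h^{-2}$. Since $\min\Phi\le\mu$, we have $\Phi_0\ls h^{-3}$,
and (i) applies with $\mu-\Phi_0$ in place of $\mu$.\hfill$\Box$

\medskip

In the rest of this section $\sigma>0$, and $P$ denotes either $H_\La$ or an
operator $-\Delta+W$ on $\R^2$ such that, for some $R_0\ge2$ and a small $\ep$,
\begin{equation}\label{W}
\begin{gathered}
W\ge0,\qquad W=0\ \text{ for }|x|\le R_0/4,\qquad
|(x\cdot\nabla)^jW|\le C_j\ep\quad(j\ge0),\\
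|\partial^\alpha W|\le C\ep R_0^{(|\alpha|-2)_+/2}|x|^{-|\alpha|}\quad(|\alpha|\le9).
\end{gathered}
\end{equation}
All estimates will be uniform in $R_0$. We call $u=e^{-itP}f$ a
\emph{normalized solution} if $\|f\|\le1$ and $f=1_{[1/4,4]}(P)f$.

Let $A=\frac1{2i}(x\cdot\nabla+\nabla\cdot x)$. We use the following form of
\cite[Theorems 1.1 and 1.2]{HSS}. Suppose that all iterated commutators of
$g(P)$ with $A$ are bounded for $g\in C_c^\infty$, and that $i[P,A]\ge c_0>0$ on
the spectral subspace of $(1/8,8)$. Then for
$\varphi\in C_c^\infty(1/8,8)$, $t>0$, $\alpha\in\R$ and every $N$,
\begin{equation}\label{HSS}
\|1_{A\le\alpha+ct}\,e^{-itP}\varphi(P)1_{A\ge\alpha}\|+
\|1_{|x|\le ct}\,e^{-itP}\varphi(P)1_{A\ge0}\|\le C_Nt^{-N}.
\end{equation}
Here $c=c(c_0)>0$, and the constants given by the proof depend on $P$ only
through $c_0$ and the commutator bounds. The hypotheses hold uniformly for our
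operators. For $H_\La$ the $j$-th commutator is $-2^j\Delta+\sigma^j\La V$,
which lies between $\sigma^jH_\La$ and $2^jH_\La$. For $-\Delta+W$ it is
$2^jP+O(\ep)$.

\begin{lem}\label{LElem}
If $P=-\Delta+V_P$ is as above and $u$ is a normalized solution, then
\begin{equation}\label{LE}
\int_\R\int_{|x|\le R}\big(|u|^2+|\nabla u|^2+V_P|u|^2\big)\,dx\,dt\ls R,
\qquad R\ge1 .
\end{equation}
\end{lem}

\noindent{\bf Proof.}
By \eqref{HSS} and $TT^*$, $\|1_{[\alpha,\alpha+1]}(A)u\|_{L^2L^2}\ls1$
uniformly in $\alpha$. Thus $\|(A/R+i)^{-1}u\|^2_{L^2L^2}\ls R$. If $\chi$ is a
smooth cutoff to $|x|\le R$, then $\chi\varphi(P)(A/R+i)$ is uniformly bounded,
because $[\varphi(P),A]$ and $\nabla\varphi(P)$ are. This bounds the first term.
For the others use
\begin{equation}\label{cacc}
\int\chi^2(|\nabla u|^2+V_P|u|^2)\,dx\ls\|\chi Pu\|^2+\|\chi u\|^2+\|u\nabla\chi\|^2,
\end{equation}
and note that $Pu/4$ is also a normalized solution.\hfill$\Box$

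\medskip

The next lemma is the time splitting argument of \cite{ST}, \cite{BGT}.

\begin{lem}\label{local}
If $\tilde V$ is real and $\|\nabla^2\tilde V\|_{L^\infty}\ls m^2$, then
$$\|g\|_{L^pL^q}^2\ls m\|g\|_{L^2L^2}^2+m^{-1}\|(i\partial_t+\Delta-\tilde V)g\|_{L^2L^2}^2 .$$
\end{lem}

\noindent{\bf Proof.}
Rescale to $m=1$. By mollification, $\tilde V$ is a bounded perturbation of a
potential whose derivatives of order at least two are all bounded. The short
time dispersive estimate of \cite{Fu}, together with \cite{KT}, gives the
Strichartz estimates on unit intervals. Apply them to the pieces of a partition
of unity in time and sum, using $p\ge2$.\hfill$\Box$

\begin{lem}\label{disp}
Let $\mathcal U(t)$ be the propagator from time $1$ to time $t$ for a real
potential $\tilde W(t,x)$ on $\R^2$ with
$|\partial_x^\alpha\tilde W|\le\ep t^{-|\alpha|}$, $2\le|\alpha|\le9$. If $\ep$
is small, then $\|\mathcal U(t)\|_{L^1\to L^\infty}\ls t^{-3/4}$ for $t\ge2$.
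\end{lem}

\noindent{\bf Proof.}
Fix $x_0,\xi$, and solve $\partial_t\Phi+|\nabla\Phi|^2+\tilde W=0$ with
$\Phi(1,x)=\xi\cdot(x-x_0)+|x-x_0|^2/4$. Write
$\nabla^2\Phi=(I+Q)/(2t)$. Along characteristics
$t\dot Q=-Q-Q^2-2t^2\nabla^2\tilde W$, so $Q=O(\ep)$ and $\Phi$ exists for all
$t\ge1$. For $3\le j\le7$, by induction, $\nabla^j\Phi$ satisfies
$t\frac d{dt}\nabla^j\Phi=-(j+O(\ep))\nabla^j\Phi+O(\ep t^{1-j})$ along
characteristics. Hence $\nabla^j\Phi=O(\ep t^{1-j})$.

Let $x_\xi(t)$ be the characteristic from $x_0$, and let $\chi\in C_c^\infty$,
$\chi(0)=1$. Write the solution with datum $e^{i\Phi(1,x)}\chi(x-x_0)$ as
$t^{-1}e^{i\Phi}B(t,X)$, where $X=(x-x_\xi(t))/t$. Then
$$\partial_tB+t^{-1}\big(\Theta\cdot\nabla+\tfrac12\operatorname{div}\Theta\big)B=it^{-2}\Delta B,
\qquad \Theta=2\nabla\Phi(t,x_\xi+tX)-\dot x_\xi-X .$$
Here $\Theta(t,0)=0$, and the derivatives of $\Theta$ of orders $1$ to $6$ are
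$O(\ep)$. So the logarithmic derivative of
$\sum_{|\alpha|+|\beta|\le5}\|X^\alpha\partial^\beta B\|^2$ is
$O(\ep/t+t^{-2})$, and Sobolev's inequality gives
$|B|\ls t^{C\ep}\langle X\rangle^{-3}$. Integrating the data in $\xi$ produces
$(2\pi)^2\delta_{x_0}$, so the kernel satisfies
$$|\mathcal U(t)(x,x_0)|\ls t^{-1+C\ep}\int\langle(x-x_\xi(t))/t\rangle^{-3}d\xi .$$
Finally, $z=x_\xi-x_{\xi'}$ solves a linear equation $\ddot z=O(\ep t^{-2})z$
with $z(1)=0$, $\dot z(1)=2(\xi-\xi')$. The same Riccati argument gives
$|z|\gtrsim t^{1-C\ep}|\xi-\xi'|$ for $t\ge2$. The last integral is therefore
$O(t^{C\ep})$.\hfill$\Box$

\begin{lem}\label{model}
If \eqref{W} holds with $\ep$ small enough, the normalized solutions for
$P=-\Delta+W$ satisfy $\|u\|_{L^pL^q}\ls1$ for every admissible pair.
\end{lem}

\noindent{\bf Proof.}
We separate outgoing and incoming waves as in \cite{BT}, \cite{M}, and trade
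decay in $x$ for decay in $t$ as in \cite{T}. Take a real function $\varrho$
with $\varrho(\alpha)+\varrho(-\alpha)=1$ and $\varrho(-\infty)=0$, such that
$\widehat{\varrho'}$ is smooth and has small support. Then $\Pi=\varrho(A)$ is a
singular integral in $\log|x|$ with compactly supported kernel. It is bounded on
$L^b$, $1<b<\infty$, and changes $|x|$ by a factor of at most $2$. By time
reversal it suffices to estimate $\Pi u$.

Let $\varphi\in C_c^\infty(1/8,8)$ be real and equal to $1$ on $[1/4,4]$. Since
$W\ge0$, the Gaussian heat kernel bound shows that such functions of $P$ are
uniformly bounded from $L^{b_1}$ to $L^{b_2}$, $1<b_1\le b_2<\infty$ (see
\cite[Section 2]{M}). For $R=2^jR_0$, $j\ge0$, let $1_R$ be the indicator of
$R\le|x|<2R$, and put $T_R=1_R\Pi e^{-itP}\varphi(P)$. By \eqref{LE} and Lemma
\ref{local} with $m=1/R$, applied after a cutoff,
\begin{equation}\label{diag}
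\|T_R\|_{L^2\to L^2L^2}\ls R^{1/2},\qquad \|T_R\|_{L^2\to L^pL^q}\ls1 .
\end{equation}
The ball $|x|<R_0$ is treated in the same way. We claim that
\begin{equation}\label{off}
\|T_RT_S^*\|_{L^{p'}L^{q'}\to L^pL^q}\ls(S/R)^{c},\qquad R\gg S,
\end{equation}
for some $c>0$. Schur's test then gives
$\sum_R\|T_Rf\|_{L^pL^q}^2\ls\|f\|^2$, which proves the lemma.

Express $e^{-itP}\varphi^2(P)$ through $\cos(\tau\sqrt P)$. Finite speed of
propagation and nonstationary phase show that its norm between two sets at
distance $D\ge6|t|$ is $O(D^{-N})$. Next,
$1_{A\le0}e^{-itP/2}\varphi(P)\Pi=O(t^{-N})$ by the first bound in \eqref{HSS}.
The second bound then gives $1_{|x|\le ct}e^{-itP}\varphi^2(P)\Pi=O(t^{-N})$.
Hence $h(t)=e^{-itP}\varphi^2(P)\Pi1_Sg$ satisfies, for an absolute $c>0$,
\begin{equation}\label{out}
\|1_{|x|\le c(S+t)}h(t)\|\ls(S+t)^{-N}\|g\|,\qquad t\ge0 .
\end{equation}
Interpolating with the uniform $L^{8/7}\to L^2$ bound, we may replace $\|g\|$
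by $\|g\|_{L^{4/3}}$.

The operator $T_RT_S^*$ is convolution in time with
$\mathcal K(t):g\mapsto1_R\Pi h(t)$. We show that
\begin{equation}\label{kern}
\|\mathcal K(t)\|_{L^{4/3}\to L^4}\ls S^{-1/8}R^{-3/8},\qquad t\in\R .
\end{equation}
For $t\le R/100$ the $L^2$ norm of $\mathcal K(t)$ is $O(R^{-N})$. This follows
from finite speed if $t\ge0$, and from the adjoint of \eqref{out}, with $R$ in
place of $S$, if $t<0$. Interpolation with the $L^{8/7}\to L^8$ bound gives
\eqref{kern} in this range.

For $t\ge R/100$, let $W_S(t,x)$ be $W$ times a smooth cutoff equal to $1$ for
$|x|\ge c(S+t)$ and to $0$ for $|x|\le c(S+t)/2$. Let $\mathcal U_S$ be its
propagator. Use the new time $(S+t)/(S+t')$ and the length unit $(S+t')^{1/2}$.
Since $S\ge R_0$, Lemma \ref{disp} applies and gives
$\|\mathcal U_S(t,t')\|_{L^{4/3}\to L^4}\ls S^{-1/8}t^{-3/8}$ for
$0\le t'\le t/4$. Now
$$h(t)=\mathcal U_S(t,0)h(0)-i\int_0^t\mathcal U_S(t,t')(W-W_S(t'))h(t')\,dt' .$$
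By \eqref{out}, the source is $O((S+t')^{-2}\|g\|_{L^{4/3}})$ in
$L^{4/3}\cap L^2$. This handles everything except the integral over
$t'\ge t/4$, which is $O(R^{-1}\|g\|_{L^{4/3}})$ in $L^2$. Apply to the identity
a compactly supported function of $P$ that fixes $h$, and \eqref{kern} follows.

Interpolating \eqref{kern} with the $L^2L^2\to L^2L^2$ bound $(RS)^{1/2}$ gives
\eqref{off} for $(p,q)=(6,3)$, with $c=1/12$. The other pairs follow by
interpolation with the second bound in \eqref{diag}.\hfill$\Box$

\section{Proof of Theorems \ref{main} and \ref{plane}}\label{neg}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\omega_0$ be the zero. In suitable coordinates on a small ball $B_0$
centered at $\omega_0$ we have $|\partial_1^ka|\gtrsim1$ and
$a\ls\operatorname{dist}(\cdot,\omega_0)^k$. For small $\ell$ set
$$\La=\ell^{-k-2},\qquad h^3=c_1\ell^2,\qquad
\Phi=h^{-3}\operatorname{dist}(\cdot,\omega_0).$$
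Let $\phi$ and $\mu$ be as in Lemma \ref{quasi}(ii), with $\|\phi\|=1$. Once
$h\ge\ell$, a test function supported in $B(\omega_0,\ell)$ shows that
$\mu\le C\ell^{-2}$, with $C$ independent of $c_1$. The set
$E_0=\{\La a+\Phi\le10\mu\}$ carries at least $9/10$ of the mass of $\phi^2$. If
$c_1$ is small, then
\begin{equation}\label{E0}
E_0\subset B_0\cap\{a\le10C\ell^k\}.
\end{equation}
By van der Corput's sublevel set estimate, $E_0$ meets each line in the first
coordinate direction in measure $O(\ell)$.

Take a partition $\sum\chi_j^2=1$ subordinate to balls $B_j$ of radius $h$, with
$\sum|\nabla\chi_j|^2\ls h^{-2}$. For small $c$,
$$\sum_j\Big(\|\chi_j\phi\|_{L^2(E_0^c)}^2+ch^2\|\phi\nabla\chi_j\|^2\Big)
\le\frac15\sum_j\|\chi_j\phi\|^2 .$$
So some $\chi_j$ satisfies Lemma \ref{quasi}(ii) with $E=E_0\cap B_j$, and
$|E|\ls\ell h^{n-2}$. Therefore
$$\CC(T)\gtrsim(h/\ell)^{\frac2{np}}\approx\ell^{-\frac2{3np}},\qquad
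T=\La^{\frac2{2-\sigma}}h^2=c_1^{2/3}\ell^{-\frac{2(3k+2+2\sigma)}{3(2-\sigma)}} .$$
Eliminating $\ell$ gives the theorem.\hfill$\Box$

\begin{remark}\label{flat}
The estimates \eqref{str} also fail if $a\approx G(|b|)$ near a zero $\omega_0$
of finite order $k$ of a function $b$, where $G$ is nondecreasing and
$0<G(t)\ls t^\eta$ for $t>0$ and some $\eta>0$. Examples are $|b|^\eta$ and
$e^{-1/b^2}$. Indeed, let $|b|\le C_1\ell^k$ on $B(\omega_0,\ell)$ and take
$\La=\ell^{-2}/G(C_1\ell^k)$. For each $C$, the bound on $G$ provides $C_2$ and a
sequence $\ell\to0$ with $G(C_2\ell^k)>CG(C_1\ell^k)$. Along it
$E_0\subset B_0\cap\{|b|\le C_2\ell^k\}$, which replaces \eqref{E0}.
\end{remark}

\noindent{\bf Proof of Theorem \ref{plane}.}
If (2) holds, then $Z=\{s\le0\}$ for some $s$ as in Theorem \ref{positive}, and
that theorem with $k\ge\max(10,m+1)$ gives (1). Now let $a\in C^2$ be
nonnegative, with zero set $Z$ violating (2). There are two cases.

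\smallskip
{\em Infinitely many components of $Z$ have positive length.}
Take one, $J$, of small length $\ell$. Let $v$ be its first Dirichlet
eigenfunction, extended by zero, and $\mu=\pi^2/\ell^2$. As $\La\to\infty$, the
forms of $K=-\partial_\theta^2+\La a$ increase to the Dirichlet integral on
$\{g\in H^1:ag=0\}$. All such $g$ vanish at the ends of $J$, so $v$ is an
eigenfunction of the limit. By monotone convergence of forms,
$v_\La=(\mu+1)(K+1)^{-1}v\to v$, and hence
$(K-\mu)v_\La=(\mu+1)(v-v_\La)\to0$. Lemma \ref{quasi}(i) with $h=\ell^{2/3}$ and
$E=J$ gives $\CC(\infty)\gtrsim\ell^{-1/(3p)}$. Let $\ell\to0$.

\smallskip
{\em Finitely many components have positive length, and some component is a point.}
Then there is an arc $I$ that contains a zero but no arc of zeros, with $a>0$ at
its ends. Enlarge it slightly on both sides to an arc $I'$ with $a\gtrsim1$ on
$I'\setminus I$. Let $M(\ell)$ be the minimum of $\int_Ja$ over the arcs
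$J\subset I'$ of length $\ell$. Since $0<M(\ell)\ls\ell^3$, for each large $B$
there are arbitrarily small $\ell$ with $M(B\ell)\ge B^{11/4}M(\ell)$. Set
$$\La=\frac1{\ell M(\ell)},\qquad h=B^{9/8}\ell,\qquad
\Phi=h^{-3}\operatorname{dist}(\cdot,I),$$
and let $\phi$ be the normalized ground state of $K+\Phi$. For small $\ell$ the
minimizing arc lies in $I$, so $\mu\ls\ell^{-2}\le h^{-3}$. Moreover
$\int\operatorname{dist}(\cdot,I)\phi^2\le\mu h^3\to0$ as $\ell\to0$.

From now on take $\ell$ as the unit of length, and let $\tilde a$ be $\La a$ in
this unit. Divide $I'$ into arcs $J_i$ with lengths in $[B,2B]$, so that
$\int_{J_i}\tilde a\ge B^{11/4}$. Put $n_i=\|\phi\|_{L^2(3J_i)}$. We have $\phi>0$
and $\phi''\ge(\tilde a-C)\phi$. Taylor's formula gives
$|\phi'(\theta)|\ls\int_{\theta-1}^{\theta+1}\phi\ls n_i$ on $J_i$. Integrating the
differential inequality then gives $\int_{J_i}\tilde a\phi\ls B^{1/2}n_i$. Hence
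$\min_{J_i}\phi\ls B^{-9/4}n_i$. By the bound on $\phi'$, we have
$\phi\ls B^{-9/4}n_i$ on a subarc $J_i'$ of length $B^{-9/4}$.

Let $\chi_i$ equal $1$ between $J_i'$ and $J_{i+1}'$ and fall linearly to zero
across these two arcs. For small $\ell$,
$$\sum_i\|\chi_i\phi\|^2\ge\tfrac14\|\phi\|^2,\qquad
\sum_i\|\phi\chi_i'\|^2\ls B^{-9/4}\sum_in_i^2\ls h^{-2}\|\phi\|^2 .$$
Thus some $\chi_i$ satisfies Lemma \ref{quasi}(ii) with
$E=\operatorname{supp}\chi_i$, and $h/|E|\gtrsim B^{1/8}$. So
$\CC(\infty)\gtrsim B^{1/(8p)}$, with $B$ arbitrary.\hfill$\Box$

\section{Smoothing Estimates}\label{smooth}

Here $n=2$ and $V=r^{-\sigma}s_+(\theta)^k$ is as in Theorem \ref{positive}.
Primes denote $\partial_r$, and $L=-i\partial_\theta$. For $\ka>0$ define
$d_\ka(r)$ and $m_\ka(r)$ by
$$r^2\La V=\ka^2(s_+/d_\ka)^k,\quad\text{that is}\quad
\La r^{2-\sigma}d_\ka^k=\ka^2,\qquad m_\ka=\frac\ka{r^2d_\ka}.$$
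A particle with angular momentum $\ka$ enters the support of $V$ up to
$s\approx d_\ka$ and is expelled after a time $1/m_\ka$. This is also the time
for which Lemma \ref{local} loses nothing in that layer. Our aim is to show that
waves do not stay there longer.

Define $\nu(r)$ and $\nu_*(r)$ by $rm_\nu=\ep$ and $\nu_*d_{\nu_*}=1$. Then
\begin{equation}\label{scales}
rm_\ka=\ep\Big(\frac\ka\nu\Big)^{1-\frac2k},\quad
\ka d_\ka=\Big(\frac\ka{\nu_*}\Big)^{1+\frac2k},\quad
\nu=\ep rd_\nu,\quad d_\nu=\Big(\frac{\ep^2r^\sigma}\La\Big)^{\frac1{k-2}} .
\end{equation}
So $\nu/\nu_*$ is a positive power of $r/R_*$ for some $R_*>0$. Put
$R_0=\max(R_*,2)$ and $\ka_0=\max(\nu,\nu_*)$, and note that $\ka_0^2\ge\ep r$.

Let $\mathsf f(z)=z_+^k$ for $z\le1$ and $\mathsf f(z)=z$ for $z\ge2$, with
$\mathsf f$ smooth and of positive derivative on $(0,\infty)$. Let $\beta_0$ be a
smooth cutoff equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Define
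$$W=\beta_0(r/R_0)\,\ep^2d_\nu^2\,\mathsf f(s/d_\nu).$$
Then $W=\La V$ where $r\ge R_0$ and $s\le d_\nu$. Also
$W\ls\gamma(r):=\min(d_\nu,d_\nu^{2-k})$, and $\sum_j\gamma(2^j)^{1/2}\ls1$.
Differentiation gives $|(r\partial_r)^jW|\le C_j\ep^2$ and
$$|\partial^\alpha W|\le C\ep^2r^{-|\alpha|}\min(1,d_\nu)^{-(|\alpha|-2)_+},
\qquad|\alpha|\le9 .$$
Since $\ep rd_\nu^2\ge1$ for $r\ge R_*$, \eqref{W} holds. We now fix $\ep$ so that
Lemma \ref{model} applies. Later constants may depend on $\ep$.

We consider normalized solutions $u$ for two families of operators:
\begin{center}
(A)\ \ $P=H_{\lambda\La}$ with $\lambda\ge1$, $r_0=2$;\qquad
(B)\ \ $P=-\Delta+W$, $r_0=R_0$.
\end{center}
The scales \eqref{scales} are always those of $\La$, and the estimates are
uniform in $\lambda$. Put $U=r^2V_P$ and $K=1+L^2+U$. Regard $y=r^{1/2}u$ as a
function of $r$ with values in $L^2(\R_t\times\Sp^1)$. It has time frequencies
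in a fixed compact interval, and
\begin{equation}\label{ode}
y''=(r^{-2}K-E)y,\qquad E=i\partial_t+\tfrac54r^{-2},\qquad
\tfrac14\le E\le6\quad(r\ge1).
\end{equation}
Let $\NN(r)=\|y\|^2+\|y'\|^2+r^{-2}\ip{Ky}y$. By \eqref{LE},
\begin{equation}\label{N}
\int_R^{2R}\NN\,dr\ls R,\qquad R\ge1 .
\end{equation}
We shall integrate identities whose boundary terms are $O(\NN)$. By \eqref{N} we
can choose a lower limit in $[r_0/2,r_0]$, and arbitrarily large upper limits,
at which $\NN\ls1$. Elliptic regularity justifies the computations.

For $r\ge r_0/2$ we have $U=\lambda\nu^2(s_+/d_\nu)^k$ in case (A) and
$U=\nu^2\mathsf f(s/d_\nu)$ in case (B). Hence
\begin{equation}\label{U}
s\partial_sU\approx U,\qquad|rU'|\ls U,\qquad-r(K/\nu^2)'\gtrsim K/\nu^2 .
\end{equation}
Also $U\gtrsim\nu_*^2$ for $s\ge1/(2\nu_*)$. With $e(v)=|Lv|^2+(1+U)|v|^2$, the
one dimensional trace, Poincar\'e and Hardy inequalities give
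\begin{equation}\label{hardy}
\begin{gathered}
\nu_*\sum_{s=0}|v|^2\ls\int_{0<s<1/\nu_*}e(v),\qquad
\nu_*^2\int_{s>0}|v|^2\ls\int_{s>0}e(v),\\
\|(\nu_*^{-1}+|s|)^{-1}v\|\ls\|K^{1/2}v\| .
\end{gathered}
\end{equation}

Sums over $\ka$ run over powers of $2$. We set
$$\RR_\ka=(K+\ka^2)^{-1},\qquad F_\ka=\ka^2\RR_\ka,\qquad
Y_\ka^2=\sum_{g=y,y'}\big\|\min(K/\ka^2,\ka^2/K)^{1/8}g\big\|^2 .$$
The next two lemmas are Morawetz estimates with operator valued weights, first
in the radial and then in the angular direction.

\begin{lem}\label{radial}
For every $c>0$,
\begin{equation}\label{rad}
\int_{r_0}^\infty\sum_{\ka\ge\nu/2}\Big(\frac\nu\ka\Big)^cY_\ka^2\,\frac{dr}r\ls1,
\qquad\int_{r_0}^\infty\ip{K^{1/2}y}y\,\frac{dr}{r^2}\ls1 .
\end{equation}
\end{lem}

\noindent{\bf Proof.}
If $F(r)$ is a bounded real function of $K(r)$, then \eqref{ode} gives
\begin{multline}\label{id1}
\frac d{dr}\Big(\ip{Fy'}{y'}+\ip{F(E-r^{-2}K)y}y\Big)\\
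=\ip{F'y'}{y'}+\ip{F'Ey}y+\ip{FE'y}y-\ip{(r^{-2}KF)'y}y .
\end{multline}
We have $-r(r^{-2}K)'\ge c_1r^{-2}K-CW$, where the last term occurs only in case
(B). Taking $F=1$ and using \eqref{N} and $W\ls\gamma$, we obtain
$\int r^{-3}\ip{Ky}y\,dr\ls1$.

Now let $B=K/\ka^2$ and $F=(1+B)^{-1}$, where $\ka$ is any constant multiple of
$\nu(r)$ or of $r$. Then $F'=-FB'F$ and $r^{-2}KF=r^{-2}\ka^2(1-F)$. It follows
that $\pm(r^{-2}KF)'\ls r^{-3}K$, so the last two terms of \eqref{id1} have
bounded integrals.

If $\ka=2^j\nu$, then $rF'\gtrsim B(1+B)^{-2}$ by \eqref{U}. Hence
$$\int_{r_0}^\infty\ip{B(1+B)^{-2}g}g\,\frac{dr}r\ls1,\qquad g=y,y',$$
uniformly in $j\in\mathbf Z$. Summing with weights $2^{-|i-j|/2}$ gives
$\int Y_{2^i\nu}^2\,dr/r\ls1$ uniformly in $i$, and the first estimate follows.

If $\ka=\eta r$, then $rF'\ge c_1B(1+B)^{-2}-C\min(1,\gamma/\eta^2)$. Multiply the
resulting inequality by $\eta$ and sum over dyadic $\eta\le1$. The errors add up
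to $O(1+\int\gamma^{1/2}\NN\,dr/r)=O(1)$. Since
$r^{-1}K^{1/2}\ls\sum_\eta\eta B(1+B)^{-2}+r^{-2}K$, the second estimate
follows.\hfill$\Box$

\medskip

Let $C_0$ be a large constant, and let $\delta=\delta_\ka(r)$ be given by one of
the two formulas
\begin{equation}\label{delta}
\delta=C_0(\ka^{-1}+d_\ka),\qquad\delta=C_0(\ka^{-1}+d_{\ka_0}).
\end{equation}
In both cases $\delta\ge C_0/\nu_*$. Put $w=(1+|s|/\delta)^{-1}$ and
$$X_\ka(g)^2=\ka^{-2}\iint w^2\big(e(v)+\delta^{-2}w^2|v|^2\big)\,d\theta\,dt,
\qquad v=F_\ka g .$$
By \eqref{hardy}, $X_\ka(y)+X_\ka(y')\ls Y_\ka$. We also record that, for any
weight $\rho>0$ with $|\partial_\theta\rho|\le\ka\rho/4$,
\begin{equation}\label{CT}
\|\rho\RR_\ka Lg\|+\|\rho\RR_\ka\sqrt{1+U}\,g\|\ls\ka^{-1}\|\rho g\| .
\end{equation}
This follows by pairing the resolvent equation with $\rho^2$ times its solution.

\begin{lem}\label{angular}
For both choices of $\delta$,
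\begin{equation}\label{ang}
\int_{r_0}^\infty\sum_{\ka\ge\nu}\frac\ka{r^2\delta}\,X_\ka(y)^2\,dr\ls1 .
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Let $\psi(z)=-\int_z^\infty(1+|\zeta|)^{-2}d\zeta$,
$b=\psi(s/\delta)\partial_\theta s$, and $M=\frac12(bL+Lb)$. Write $v=F_\ka y$,
$\tilde v=F_\ka y'$, $X=X_\ka(y)$ and $Y=Y_\ka$.

\smallskip
{\em The commutator.} We have
$$\ip{i[K,M]v}v=\iint\Big(2b_\theta|Lv|^2-\tfrac12b_{\theta\theta\theta}|v|^2-bU_\theta|v|^2\Big).$$
Outside a fixed neighborhood of the zeros of $s$, the functions $b_\theta$,
$b_{\theta\theta\theta}$ and $w^2/\delta$ are bounded, and $-bU_\theta\ge0$. Near a
zero $\theta_0$,
$$b_\theta=w^2/\delta,\qquad-\tfrac12b_{\theta\theta\theta}\ge-3w^4/\delta^3,\qquad
-bU_\theta\gtrsim w^2U/\delta,$$
where the middle inequality is between measures. Expanding
$\int w^2|\partial_{|s|}v-\frac32wv/\delta|^2\ge0$ on each side of $\theta_0$ gives,
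on this neighborhood,
$$\tfrac94\delta^{-2}\int w^4|v|^2\le\int w^2|Lv|^2+3\delta^{-1}|v(\theta_0)|^2 .$$
Since $2\cdot\frac94>3$, the first term of the commutator dominates the second, up
to a multiple of $\delta^{-2}|v(\theta_0)|^2$. That term is absorbed by
\eqref{hardy} if $C_0$ is large. Therefore
\begin{equation}\label{coer}
\ip{i[K,M]v}v\ge c\,\ka^2\delta^{-1}X^2-C\ip{Kv}v .
\end{equation}

\smallskip
{\em The identity.} Let $w_\pm$ equal $w$ where $\pm s>0$, and $1$ elsewhere. Let
$\mathcal Dg=|Lg|+(1+w/\delta)|g|$. For $\ka\ge\nu/2$,
\begin{equation}\label{M}
|Mg|\ls w_+\mathcal Dg,\qquad|M'g|\ls r^{-1}\min(1,\ka/\nu_*)\,w\,\mathcal Dg .
\end{equation}
Moreover $\|\mathcal Dg\|\ls\|K^{1/2}g\|$ and $\|w\mathcal Dv\|\ls\ka X$. By symmetry
and interpolation, $K^{-1/4}MK^{-1/4}$ and $rK^{-1/4}M'K^{-1/4}$ are bounded. Put
$$G_\ka=\ka^{-1}F_\ka MF_\ka,\qquad G=\sum_\ka\beta_0\big(\ka/(2\nu)\big)G_\ka,$$
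at first with finitely many $\ka$. Then $G$ is symmetric, and it is uniformly
bounded because $\sum\ka^{-1}K^{1/2}F_\ka^2\ls1$. By \eqref{ode},
$$\frac d{dr}\operatorname{Im}\ip{Gy'}y=\frac1{2r^2}\ip{i[K,G]y}y+\operatorname{Im}\ip{G'y'}y .$$
As $F_\ka$ commutes with $K$, \eqref{coer} produces the left side of \eqref{ang}.
Its error is controlled by \eqref{rad}, since $\sum\ka^{-1}KF_\ka^2\ls K^{1/2}$.
The terms where $\partial_r$ falls on $\beta_0$ are $O(Y^2/r)$ with
$\ka\approx\nu$, and \eqref{rad} controls these too. It remains to treat
\begin{equation}\label{three}
\ka\ip{G_\ka'y'}y=-\ip{M\tilde v}{\RR_\ka U'v}-\ip{\RR_\ka U'\tilde v}{Mv}+\ip{\tilde v}{M'v}.
\end{equation}

\smallskip
{\em The levels $\ka\ge\nu_*$.} Recall that $U'$ is supported in $s\ge0$. Use
\eqref{M} and \eqref{CT}, with $\rho=w_+$ in the first term of \eqref{three} and
$\rho=1/w_-$ in the second. Both terms are $O(\ka XY/r)$. The third is at most
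$$\|K^{1/8}\tilde v\|\,\|M'v\|^{1/2}\|K^{-1/4}M'v\|^{1/2}\ls\ka r^{-1}X^{1/2}Y^{3/2}.$$
Since $X\ls Y$, Young's inequality gives, for every $\eta>0$ and $\ka\ge\nu/2$,
\begin{equation}\label{young}
|\ip{G_\ka'y'}y|\le\eta\frac\ka{r^2\delta}X^2+C_\eta\Big(\frac{r\delta}\ka\Big)^{1/3}\frac{Y^2}r .
\end{equation}
The first term is absorbed. If $\ka\ge\nu_*$, then $\delta\ls d_\ka$, so
$r\delta/\ka\ls(\nu/\ka)^{1-2/k}$, and \eqref{rad} sums the second.

\smallskip
{\em The levels $\nu/2\le\ka<\nu_*$.} These occur only for $r\ls R_*$, and
$\delta\approx1/\ka$. Let $z=\RR_\ka g$, where $\|g\|_{L^2(\Sp^1)}=1$. On
$\{s\le0\}$ we have $\|L^2z\|\le2$ and $\|Lz\|\le(1+\ka^2)^{-1/2}$, so
$|Lz|\ls\ka^{-1/2}$ there. Integrating by parts on $\{s>0\}$ and using
\eqref{hardy}, we get
$$\int_{s>0}e(z)\ls\big(\nu_*^{-1}+(\ka\nu_*)^{-1/2}\big)\Big(\int_{s>0}e(z)\Big)^{1/2}.$$
Thus $\|\sqrt UF_\ka\|\ls\ka(\ka/\nu_*)^{1/2}$. With \eqref{three} and \eqref{M},
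this gives the second bound
$|\ip{G_\ka'y'}y|\ls r^{-1}(\ka/\nu_*)^{1/2}\NN$. Using at each level the better
of this bound and \eqref{young}, we are left with
$$\frac\NN r\sum_\ka\min\Big\{\Big(\frac\ka{\nu_*}\Big)^{1/2},\Big(\frac r{\ka^2}\Big)^{1/3}\Big\}
\ls\frac\NN r\Big(\frac r{\nu_*^2}\Big)^{1/7}.$$
By \eqref{scales}, $r/\nu_*^2=1/(rm_{\nu_*})$ is comparable to a positive power of
$r/R_*$. So the integral over $r\ls R_*$ is bounded, by \eqref{N}. Finally, let
the finite set of levels increase to all of them.\hfill$\Box$

\medskip

We draw two consequences. A \emph{strip cutoff} is a bounded function
$\chi(r,\theta)$ with $|\partial_\theta\chi|\ls1/d_{\ka_0}$, supported in one of the sets
$$\{2\le r\le4R_*,\ -3\le\nu_*s\le0\},\qquad\{r\ge R_0,\ 1/4\le s/d_\nu\le2\}.$$
The first kind is used in case (A). The second is used in case (B), and in case
(A) with $\lambda=1$. Put $J=(1+L^2/\ka_0^2)^{1/2}$.

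\begin{lem}\label{strip}
For every strip cutoff $\chi$,
\begin{equation}\label{S}
\int\Big(m_{\ka_0}\|J^{1/2}\chi y\|^2+\frac1{r^2m_{\ka_0}}\|J^{-1/2}\chi y'\|^2\Big)dr\ls1 .
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Take the second choice in \eqref{delta}, and let $\ka_1$ be the least power of $2$
with $\ka_1\ge\ka_0$. For $\ka\ge\ka_1$ we have $\delta\approx d_{\ka_0}$, and
$w\approx1$ on the support of $\chi$. Write $y=\sum_{\ka\ge\ka_1}g_\ka$, where
$g_{\ka_1}=F_{\ka_1}y$ and
$$g_\ka=(F_\ka-F_{\ka/2})y=\tfrac34\RR_{\ka/2}KF_\ka y,\qquad\ka>\ka_1 .$$
Then $\|\chi g_\ka\|\ls X_\ka(y)$. For $\ka>\ka_1$ this follows from \eqref{CT}. For
$\ka=\ka_1$ it holds because $U+\delta^{-2}\approx\ka_0^2$ on the support of $\chi$.
Also $\|L\chi F_\ka y\|\ls\ka X_\ka(y)$ by the definition of $X_\ka$. Schur's test
on dyadic frequencies now gives
$$\|J^{1/2}\chi y\|^2\ls\sum_{\ka\ge\ka_1}\frac\ka{\ka_0}X_\ka(y)^2,$$
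and \eqref{ang} bounds the first term of \eqref{S}.

Let $B=K/\ka_0^2$. We have $\chi^2\ls B$, by \eqref{hardy} for the first kind of
cutoff and because $U\approx\ka_0^2$ for the second. So
$\|B^{-1/2}\chi g\|\ls\|g\|$. Moreover $\|(1+B)^{1/2}\chi g\|\ls\|Jg\|$, whence
$\|(1+B)^{1/4}\chi g\|\ls\|J^{1/2}g\|$ by interpolation. By duality
$\|J^{-1/2}\chi y'\|\ls Y_{\ka_1}$. Now use \eqref{scales} and
\eqref{rad}.\hfill$\Box$

\medskip

For the second consequence take case (A) with $\lambda=1$, and the first choice
in \eqref{delta}. Let $\ka\ge\ka_0$, so that $\delta\approx d_\ka$. A \emph{block at
level $\ka$} is an operator $T=\chi(\theta)\varphi(L/\ka)$, where
$\varphi\in C_c^\infty(\R)$, $|\partial_\theta^j\chi|\ls d_\ka^{-j}$, $|s|\ls d_\ka$ on
the support of $\chi$, and at least one of the following holds:
\begin{equation}\label{alt}
\varphi(0)=0;\qquad s\approx d_\ka\ \text{ on }\operatorname{supp}\chi;\qquad\ka d_\ka\approx1 .
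\end{equation}

\begin{lem}\label{block}
Every block at level $\ka$ satisfies $\|Tg\|\ls X_\ka(g)$ and
$r^{-2}\|[T,K]g\|\ls m_\ka X_\ka(g)$.
\end{lem}

\noindent{\bf Proof.}
With $v=F_\ka g$, write
\begin{equation}\label{dec}
g=v+\ka^{-2}L(Lv)+\ka^{-2}(1+U)v .
\end{equation}
The Fourier multipliers below are convolutions with integrable kernels that decay
rapidly at the scale $1/\ka\le\delta$. They are thus bounded on $L^2(w^Nd\theta)$
for every $N$. Since $\chi\ls w^N$ and $1+U\ls\ka^2w^{-k}$, the last two terms of
\eqref{dec} contribute $O(X_\ka(g))$ to $Tg$. So does
$\chi(\varphi(L/\ka)-\varphi(0))v$, which contains a factor $L/\ka$. So does
$\varphi(0)\chi v$, by \eqref{alt}.

Next, $[\chi,L^2]\varphi(L/\ka)$ is $\ka/d_\ka$ times a sum of two blocks. For the
commutator with $U$ we use
$$|U(\theta)-U(\vartheta)|\ls\ka^2d_\ka^{-k}|\theta-\vartheta|\big(s_+(\vartheta)+|\theta-\vartheta|\big)^{k-1},$$
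which gives
$$\|\chi[\varphi(L/\ka),U]z\|\ls\frac\ka{d_\ka}
\Big\|w^N\Big(\Big(\frac{s_+}{d_\ka}\Big)^{k-1}+\frac1{\ka d_\ka}\Big)z\Big\| .$$
This is $O(\ka X_\ka(g)/d_\ka)$ for $z=v$, $z=Lv/\ka$ and $z=\ka^{-2}(1+U)v$. The
middle term of \eqref{dec} is reduced to $z=Lv/\ka$ by the identity
$$[\varphi(L/\ka),U]L/\ka=[\varphi(L/\ka)L/\ka,U]+i\ka^{-1}\varphi(L/\ka)U_\theta,$$
whose last term obeys the same bound.\hfill$\Box$

\section{Proof of Theorem \ref{positive} and Corollary \ref{analytic}}\label{pos}

\noindent{\bf Proof of Theorem \ref{positive}.}
Since $V\ge0$, we have the Littlewood--Paley inequality
$\|g\|_{L^q}^2\ls\sum_j\|\varphi(2^{-j}H)g\|_{L^q}^2$ for a dyadic partition of
unity and $2\le q<\infty$; see \cite[Section 2]{M}. By scaling, it is enough to
prove $\|u\|_{L^pL^q}\ls1$ for $u=e^{-itH_\La}f$, where $\|f\|=1$ and
$f=1_{[1/2,2]}(H_\La)f$. For functions with bounded time frequencies, the
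inequalities of Bernstein and Sobolev give
\begin{equation}\label{bern}
\|g\|_{L^pL^q}\ls\|g\|_{L^2(\R;H^1)} .
\end{equation}
With \eqref{LE}, this settles the region $r\le4$.

\smallskip
{\em Comparison with two models.} We use the smooth perturbation method of
\cite{RS}. Let
$$\zeta_1=\beta_1(r)\psi_1(\nu_*s),\qquad\zeta_2=\beta_2(r)\psi_2(s/d_\nu),$$
with smooth cutoffs as follows:
\begin{itemize}
\item $\beta_1=1$ on $[4,2R_0]$, and $\beta_1$ is supported in $[2,4R_0]$;
\item $\beta_2=1$ for $r\ge2R_0$, and $\beta_2=0$ for $r\le R_0$;
\item $\psi_1=1$ on $(-\infty,-2]$, and $\psi_1=0$ on $[-1,\infty)$;
\item $\psi_2=1$ on $(-\infty,1/2]$, and $\psi_2=0$ on $[1,\infty)$.
\end{itemize}
We require $|\beta_j'|\ls1/r$, and we take $\zeta_1=0$ if $R_*\le2$.

Let $P_1$ be the Dirichlet Laplacian on the union of sectors $\{s<0\}$ (we may
assume $V\not\equiv0$), and let $P_2=-\Delta+W$. Both satisfy the Strichartz
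estimates for normalized solutions. For $P_2$ this is Lemma \ref{model}. For
$P_1$ it follows by odd reflection from Ford's theorem \cite{Fo} that \eqref{str}
holds for the Friedrichs Laplacian on every flat two dimensional cone. Both
operators also satisfy \eqref{LE} and \eqref{S}. For $P_1$, let
$\lambda\to\infty$ in case (A), and use monotone convergence of forms and weak
lower semicontinuity.

For $j=1,2$ we have $(i\partial_t-P_j)(\zeta_ju)=[\Delta,\zeta_j]u$, and at each time
\begin{equation}\label{bil}
|\ip{[\Delta,\zeta_j]u}g|=\Big|\int\nabla\zeta_j\cdot(\bar g\nabla u-u\nabla\bar g)\,dx\Big|
\ls\|u\|_j\|g\|_j .
\end{equation}
Here $\|\cdot\|_j^2$ is the fixed time version of the left side of \eqref{S},
summed over finitely many strip cutoffs of the $j$-th kind, plus the integral of
$r^{-1}(|\cdot|^2+|\nabla\cdot|^2)$ over the annuli supporting $\beta_j'$. To see
\eqref{bil}, note that $\partial_\theta\zeta_j=\chi/d_{\ka_0}$ and that, apart from
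the term with $\beta_j'$, $\partial_r\zeta_j=\chi/r$, where $\chi$ denotes strip
cutoffs. Let $\tilde\chi$ be a strip cutoff equal to $1$ on their supports, and put
$z=r^{1/2}g$. The angular terms are bounded by
$m_{\ka_0}\|J^{1/2}\tilde\chi y\|\|J^{1/2}\chi z\|$ and the radial ones by
$r^{-1}\|J^{-1/2}\tilde\chi y'\|\|J^{1/2}\chi z\|$, or by the same expressions with
$y$ and $z$ exchanged.

Let $\varphi\in C_c^\infty(1/4,4)$ equal $1$ near $[1/2,2]$. By \eqref{LE} and
\eqref{S},
$$\int\|u\|_j^2\,dt\ls1,\qquad\int\|e^{-itP_j}\varphi(P_j)g\|_j^2\,dt\ls\|g\|^2 .$$
Duhamel's formula, \eqref{bil}, duality and the Christ--Kiselev lemma \cite{CK},
which applies since $p>2$, give $\|\varphi(P_j)\zeta_ju\|_{L^pL^q}\ls1$.

We also have $\|g\|_j\ls\|(1+P_j)^{1/2}g\|$. Indeed
$1/r\ls m_{\ka_0}\le\ka_0^2/r^2$ and $\ka_0\|J\chi z\|\ls\|K^{1/2}z\|$, with $K$ the
angular operator of the model (for $P_1$, use Hardy's inequality). The time
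frequencies of $\zeta_ju$ stay away from the support of $1-\varphi$. So Plancherel's
theorem in $t$ and \eqref{bil} bound $(1-\varphi(P_j))\zeta_ju$ in $L^2(\R;H^1)$.
By \eqref{bern}, we conclude that $\|\zeta_ju\|_{L^pL^q}\ls1$.

\smallskip
{\em The remaining region.} It remains to estimate $u$ on
$$\Gamma=\{4<r\le2R_0,\ s\ge-2/\nu_*\}\cup\{r\ge2R_0,\ s\ge d_\nu/2\}.$$
Fix a dyadic $R\ge4$, and let $\Gamma_R=\Gamma\cap\{R\le r<2R\}$. Let $\beta(r)$ be a
smooth cutoff at scale $R$, equal to $1$ on $[R,2R]$ and supported in
$I_R=[R/2,4R]$. Let $\ka_R$ be the least power of $2$ that is at least
$\max_{I_R}\ka_0$. From now on $d_\ka$ and $m_\ka$ are evaluated at $R$, which
changes them only by bounded factors on $I_R$.

Let $T$ be a block at level $\ka\ge\ka_R$, independent of $r$. Then
$$(i\partial_t-H_\La)\beta Tu=r^{-2}\beta[T,K]u+[\Delta,\beta]Tu .$$
On the support of $\beta Tu$, the potential $\La V$ agrees with a cutoff of itself
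whose Hessian is $O(m_\ka^2)$. Lemmas \ref{local} and \ref{block} give
$$\|\beta Tu\|_{L^pL^q}^2\ls\int_{I_R}\Big(m_\ka X_\ka(y)^2+\frac{Y_\ka^2}{r^2m_\ka}\Big)dr .$$
By \eqref{ang}, \eqref{scales} and \eqref{rad}, the right sides have a bounded sum
over $R$ and $\ka\ge\ka_R$. By Minkowski's inequality, the theorem follows once we
show that, at each time,
\begin{equation}\label{sum}
\|u\|_{L^q(\Gamma_R)}^2\ls\sum_{\ka\ge\ka_R}n_\ka^2,
\end{equation}
where $n_\ka$ is the sum of $\|\beta Tu\|_{L^q}$ over a bounded number of fixed
blocks at level $\ka$.

Split $\Gamma_R$ into the layers $S_\ka=\{d_{\ka/2}<s\le d_\ka\}$, $\ka>\ka_R$, and the
remaining layer $S_{\ka_R}$. On the last one $|s|\ls d_{\ka_R}$. If $R<2R_0$, then
$\ka_Rd_{\ka_R}\approx1$; otherwise $s\approx d_{\ka_R}$ on $S_{\ka_R}$. Let
$\varphi_0\in C_c^\infty$ equal $1$ near $0$, and put
$\varphi_1(\xi)=\varphi_0(\xi)-\varphi_0(2\xi)=\xi\varphi_2(\xi)$. We can then choose
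blocks
$$a_\ka=\beta\tilde\chi_\ka\varphi_0(L/\ka)u,\qquad b_\ka=\beta\chi_\ka\varphi_1(L/\ka)u,$$
with $\tilde\chi_\ka=1$ on $S_\ka$, and $\chi_\ka=1$ on every $S_{\ka'}$ with
$\ka'\le\ka$. On $S_\ka$ we have $u=a_\ka+\sum_{\ka'>\ka}b_{\ka'}$, while $b_{\ka'}$
vanishes there for $\ka'\ll\ka$. The layers being disjoint, \eqref{sum} reduces to
$\|\sum b_\ka\|_{L^q}^2\ls\sum n_\ka^2$. Write
$$b_\ka=c_\ka-\ka^{-1}\beta(L\chi_\ka)\varphi_2(L/\ka)u,\qquad
c_\ka=\ka^{-1}L\big(\beta\chi_\ka\varphi_2(L/\ka)u\big).$$
The second term of $b_\ka$ has $L^q$ norm $O(n_\ka/(\ka d_\ka))$, and
$\sum(\ka d_\ka)^{-2}\ls1$. The function $\ka^{-1}Lc_\ka$ is again given by a sum of
blocks. So the part of $c_\ka$ at dyadic angular frequency $\mu$ has $L^q$ norm
$O(\min(\mu/\ka,\ka/\mu)n_\ka)$. The Littlewood--Paley inequality in $\theta$ and
Schur's test complete the proof.\hfill$\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{analytic}.}
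An analytic function on the sphere that is not identically zero has only zeros of
finite order. If $\sigma=0$, subtracting $\min a$ from $V$ does not change $|u|$,
and the statement follows from Theorem \ref{main}.

Let $\sigma>0$. If $\min a<0$, a large dilate of a test function supported in
$\{V<0\}$ has negative energy. Since the essential spectrum is $[0,\infty)$, $H$
has an eigenfunction, and \eqref{str} fails. If $\min a=0$ and $a\not\equiv0$, use
Theorem \ref{main}. If $a>0$ and $n=2$, use Theorem \ref{positive} with
$s=a^{1/10}$ and $k=10$.

Finally let $a>0$ and $n\ge3$. We argue as in \cite{M}. Let $V_1$ be smooth,
positive, and equal to $V$ for $|x|\ge1$. By \cite[Theorem 1.1]{M}, $-\Delta+V_1$
satisfies all the homogeneous and inhomogeneous Strichartz estimates, endpoints
included. We have $|V-V_1|\ls V1_{|x|\le1}\in L^{n/2}$. By Duhamel's formula it is
therefore enough to prove
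\begin{equation}\label{last}
\int_\R\int_{|x|\le1}V|u|^2\,dx\,dt\ls\|f\|^2 .
\end{equation}
Suppose that $\|f\|=1$ and that $f$ has spectrum in $[\lambda^2/4,4\lambda^2]$.
Scaling turns the left side into $\iint_{|x|\le\lambda}\La V|u|^2$, where
$\La=\lambda^{\sigma-2}$ and $u$ is now a normalized solution for $H_\La$. For
$\lambda\ge1$, \eqref{LE} and Hardy's inequality bound this by
$C\La\sum R^{1-\sigma}\ls\lambda^{-c}$, the sum being over dyadic
$R\in[1,2\lambda]$. For $\lambda\le1$, \eqref{cacc} bounds it by
$C\iint_{|x|\le2}(|u|^2+|H_\La u|^2)$. This is $O(1/\La)=O(\lambda^{2-\sigma})$ by
\eqref{LE}, because $V\gtrsim1$ on $|x|\le2$. Summing over dyadic $\lambda$ gives
\eqref{last}.\hfill$\Box$

\end{document}
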